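\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{sectsty}
\allsectionsfont{\normalfont\scshape}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\fA}{\mathfrak A}
\newcommand{\cM}{\mathcal M}
\newcommand{\cH}{\mathcal H}
\newcommand{\cL}{\mathcal L}
\newcommand{\cV}{\mathcal V}
\newcommand{\Bdd}{\mathcal B}
\newcommand{\bE}{\mathbf E}
\newcommand{\bM}{\mathbf M}
\newcommand{\Real}{\mathbb R}
\newcommand{\Cst}{\mathrm C^*}
\newcommand{\optp}{\mathbin{\widehat\otimes}}
\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\abs}[1]{\lvert#1\rvert}
\newcommand{\ip}[2]{\langle#1,#2\rangle}

\title{\scshape On commutative, operator amenable algebras\\ and a spectral radius inequality}
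\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A theorem of Choi says that a closed, commutative, operator amenable subalgebra of a finite von Neumann algebra $\cM$ can be made self-adjoint by a similarity from $\cM$, with explicit bounds. We give a short proof which yields the same bounds and works in every von Neumann algebra. It rests on an elementary inequality: if $b$ is an element of a unital $\Cst$-algebra and $\varphi$ is a contractive functional with $\varphi(bx)=\varphi(xb)$ for all $x$, then $\abs{\varphi(b)}$ is at most the spectral radius of~$b$.
\end{abstract}

\section{Introduction}

Amenability of an algebra of Hilbert space operators is unaffected by a similarity, while self-adjointness is usually destroyed. For a long time it was unknown whether every closed amenable subalgebra of $\Bdd(\cH)$ is similar to a $\Cst$-algebra. Choi, Farah and Ozawa \cite{CFO} found a nonseparable counterexample, but the answer is positive for several classes of algebras.

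\begin{itemize}
\item[--] Sheinberg \cite{She} treated uniform algebras, and Runde \cite{Run} carried his argument over to operator amenability. Algebras of compact operators were treated by Willis \cite{Wil} for one generator and by Gifford \cite{Gif} in general.
\item[--] Choi \cite{Choi} treated commutative, operator amenable subalgebras of finite von Neumann algebras. He uses a Grothendieck-type theorem to construct idempotents among the affiliated measurable operators, and then proves that these idempotents are bounded.
\item[--] Marcoux and Popov \cite{MP} treated all commutative algebras with Gifford's total reduction property, and hence all commutative amenable ones. Their main step is an inequality $\norm a^2\le\mu\norm{a^2}$, obtained by analysing an invariant complement of the graph of $a$ in terms of a closed, possibly unbounded operator. In the arXiv version of their paper, $\mu$ has degree ten in Gifford's projection constant.
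\end{itemize}

Our purpose is to give a simpler proof of the following result. For finite $\cM$ it is the main theorem of \cite{Choi}, constants included.

\begin{thm}\label{t:main}
Suppose that $\fA$ is a norm-closed, commutative subalgebra of a von Neumann algebra $\cM$, operator amenable with constant $\le K$. Then $R\fA R^{-1}$ is self-adjoint for some positive invertible $R\in\cM$ with
\[ \norm R\norm{R^{-1}}\le(1+2K)^2. \]
The bound improves to $K^2$ when the $\sigma(\cM,\cM_*)$-closure of $\fA$ contains the identity of~$\cM$.
\end{thm}

Amenability implies operator amenability, so the choice $\cM=\Bdd(\cH)$ also recovers the amenable case of \cite{MP}.

\begin{cor}[Marcoux--Popov]
Every closed, commutative, amenable subalgebra of $\Bdd(\cH)$ is similar to a $\Cst$-algebra.
\end{cor}

\subsection*{Ideas behind the proof}

Operator amenability provides a map $\bE$ on $\Bdd(\cH)$, of norm at most $K$, which fixes $\fA$ and annihilates commutators with elements of $\fA$. Following an idea of Willis, Choi combines such an averaging with the fact that a tracial state is dominated by the spectral radius $\rho$. This gives $\norm a_1\le K\rho(a)$ for $a\in\fA$, where $\norm\cdot_1$ is the $L^1$-norm of the trace \cite[\S4]{Choi}. Most of his remaining work is needed to pass from $L^1$ back to the operator norm.

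We observe that, to bound $\varphi(b)$ by $\rho(b)$, the functional $\varphi$ need only be tracial \emph{with respect to the one element $b$}. The matrix coefficients of $\bE$ have this property, so $\norm a\le K\rho(a)$ follows at once in the operator norm. No unbounded operators appear, and no idempotents have to be constructed.

The proof is completed by two classical arguments, both given in full. Sheinberg's argument shows that $\fA$ is spanned by elements $h$ with real spectrum. The operators $e^{ih}$ then form a bounded abelian group, which is unitarized as in the work of Day \cite{Day} and Dixmier \cite{Dix}. Reducing the theorem to an equivalence between norm and spectral radius is also the plan of \cite{MP}, where the reduction is quoted from Gifford's thesis. Our contribution is the proof of that equivalence, with a constant good enough to give Choi's bounds directly.

\subsection*{Overview of the contents}

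Section~\ref{s:prelim} contains the averaging map and Sheinberg's argument. The inequality for functionals is proved in Section~\ref{s:bound}, and Theorem~\ref{t:main} in Section~\ref{s:main}. We end with an example and some remarks, which are not needed for the proof.

\section{Preliminaries}\label{s:prelim}

Throughout, $\fA$, $\cM$ and $K$ are as in Theorem~\ref{t:main}. We represent $\cM$ on a non-zero Hilbert space $\cH$, with identity $I$, and give $\fA$ the inherited operator space structure. The character space of $\fA$ is denoted by $X$, and the Gelfand transform $\fA\to C_0(X)$ by $a\mapsto\widehat a$. Its range is $\widehat\fA$, and $\norm{\widehat a}_\infty=\rho(a)$.

We write $\optp$ for the operator space projective tensor product. Two basic facts about operator spaces will be used: a jointly completely bounded bilinear map extends to $\optp$ with the same bound, and a contraction into a commutative $\Cst$-algebra is completely contractive \cite[Propositions 7.1.2 and 2.2.6]{ER}.

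\subsection{Operator amenability and averaging}

Let $\fA$ act on $\fA\optp\fA$ by $a\cdot(c\otimes d)=ac\otimes d$ and $(c\otimes d)\cdot a=c\otimes da$, and let $\pi:\fA\optp\fA\to\fA$ be the product map. As in \cite{Choi}, we use the virtual diagonal form of Ruan's definition \cite{Ruan}.

\begin{defn}
The algebra $\fA$ is \emph{operator amenable with constant $\le K$} if some $\bM\in(\fA\optp\fA)^{**}$ of norm at most $K$ satisfies $a\cdot\bM=\bM\cdot a$ and $a\cdot\pi^{**}(\bM)=a$ for all $a\in\fA$.
\end{defn}

By Goldstine's theorem, $\bM$ is the weak$^*$ limit of a net of finite sums $\Delta_\alpha=\sum_i c_i^\alpha\otimes d_i^\alpha$ of norm at most $K$. For each $a\in\fA$ we then have
\begin{equation}\label{eq:diag}
a\cdot\Delta_\alpha-\Delta_\alpha\cdot a\to0
\quad\text{and}\quad a\pi(\Delta_\alpha)\to a\qquad\text{weakly.}
\end{equation}
The following use of such a net is standard; compare \cite[\S2]{Choi}.

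\begin{lem}\label{l:average}
Let $\cL$ be a Hilbert space and $\theta:\fA\to\Bdd(\cL)$ a completely contractive homomorphism. The weak operator limit
\[ \bE_\theta(x)=\lim_\alpha\sum_i\theta(c_i^\alpha)\,x\,\theta(d_i^\alpha) \]
exists for every $x\in\Bdd(\cL)$ and defines a linear map of norm at most $K$. For $a\in\fA$ and $x\in\Bdd(\cL)$,
\begin{gather}
\bE_\theta(\theta(a)x)=\theta(a)\bE_\theta(x)=\bE_\theta(x)\theta(a)=\bE_\theta(x\theta(a)),\label{eq:central}\\
\theta(a)\bE_\theta(I)=\theta(a).\label{eq:unit}
\end{gather}
\end{lem}

\begin{proof}
If $c=[c_{ij}]$ and $d=[d_{kl}]$ are matrices over $\fA$, then $[\theta(c_{ij})x\theta(d_{kl})]$ is a product of ampliations of $[\theta(c_{ij})]$, $x$ and $[\theta(d_{kl})]$, so has norm at most $\norm c\norm x\norm d$. Hence $\Phi_x(c\otimes d)=\theta(c)x\theta(d)$ defines a map $\fA\optp\fA\to\Bdd(\cL)$ of norm at most $\norm x$. Since $(\Delta_\alpha)$ converges weak$^*$, every matrix coefficient of $\Phi_x(\Delta_\alpha)$ converges. This gives the limit and the bound.

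The outer equalities in \eqref{eq:central} hold because $a$ commutes with every $c_i^\alpha$ and $d_i^\alpha$. The middle one follows on applying $\Phi_x$ to the first limit in \eqref{eq:diag}, and \eqref{eq:unit} on applying $\theta$ to the second.
\end{proof}

\subsection{The range of the Gelfand transform}

The next proof is that of \cite{She,Run}, arranged so that no unit is needed.

\begin{lem}[Sheinberg; Runde]\label{l:conj}
The uniform closure of $\widehat\fA$ is closed under complex conjugation.
\end{lem}

\begin{proof}
Let $f\in\widehat\fA$, and let $\nu\in C_0(X)^*$ be a measure annihilating $\widehat\fA$. By the Hahn--Banach theorem it suffices to show that $\int\overline f\,d\nu=0$. This will follow if $\overline f$ lies in the closure $\cV$ of $\widehat\fA$ in $\cL=L^2(\abs\nu)$.

Let $\theta(a)$ be multiplication by $\widehat a$ on $\cL$; this is a completely contractive homomorphism. Let $P$ be the orthogonal projection onto $\cV$, and put $Q=\bE_\theta(P)$. Since $\cV$ is $\theta(\fA)$-invariant, $Q\cL\subseteq\cV$. The constant function $1$ satisfies $P\theta(d)1=\theta(d)1$ for all $d\in\fA$, so $Q1=\bE_\theta(I)1$. By \eqref{eq:unit}, therefore, $Q1=1$ almost everywhere on $\{f\ne0\}$.

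By \eqref{eq:central}, $Q$ commutes with multiplication by $f$. An operator commuting with a normal operator also commutes with its adjoint (Fuglede's theorem). Hence $\overline f=\overline f\cdot Q1=Q\overline f\in\cV$.
\end{proof}

\section{A spectral radius bound for certain functionals}\label{s:bound}

The following inequality is well known for traces. I have not found it in the literature in this generality.

\begin{prop}\label{p:key}
Let $B$ be a unital $\Cst$-algebra, let $b\in B$, and let $\varphi\in B^*$ satisfy $\varphi(bx)=\varphi(xb)$ for all $x\in B$. Then $\abs{\varphi(b)}\le\norm\varphi\,\rho(b)$.
\end{prop}

The element $s$ below is a partial sum of the series used in Rota's similarity theorem \cite{Rota}. It gives a crude estimate, which the familiar tensor power trick makes exact.

\begin{proof}
We may assume that $\norm\varphi\le1$. By homogeneity it suffices to show that $\rho(b)<1$ implies $\abs{\varphi(b)}\le1$. Choose $k\ge1$ with $\norm{b^k}\le1$, and put
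\[ s=\sum_{j=0}^{k-1}(b^j)^*b^j\ge I,\qquad v_j=b^js^{-1/2}\quad(0\le j\le k). \]
We have $(b^j)^*b^j\le s$ for $j<k$, and also $(b^k)^*b^k\le I\le s$. So every $v_j$ is a contraction. Write $b=bs^{-1}s$, and use the hypothesis to move $b^j$ from right to left:
\begin{equation}\label{eq:key}
\varphi(b)=\sum_{j=0}^{k-1}\varphi\bigl(bs^{-1}(b^j)^*b^j\bigr)
=\sum_{j=0}^{k-1}\varphi\bigl(b^{j+1}s^{-1}(b^j)^*\bigr)
=\sum_{j=0}^{k-1}\varphi(v_{j+1}v_j^*).
\end{equation}
Thus $\abs{\varphi(b)}\le k$.

Now consider $b^{\otimes n}$ and $\varphi^{\otimes n}$ on the $n$-fold spatial tensor power of $B$. We have $\norm{\varphi^{\otimes n}}\le1$, as one sees by writing $\varphi=\ip{\sigma(\cdot)\xi}{\eta}$ for a $*$-representation $\sigma$ and vectors $\xi,\eta$ of norm at most $1$. The identity $\varphi^{\otimes n}(b^{\otimes n}x)=\varphi^{\otimes n}(xb^{\otimes n})$ holds for elementary tensors $x$, hence for all $x$. Finally, $\norm{(b^{\otimes n})^k}=\norm{b^k}^n\le1$, with the \emph{same} $k$. The estimate just proved therefore gives $\abs{\varphi(b)}^n\le k$ for every $n$, and so $\abs{\varphi(b)}\le1$.
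\end{proof}

\section{The main proof}\label{s:main}

Let $\bE$ be the map given by Lemma~\ref{l:average} for the inclusion $\fA\subseteq\Bdd(\cH)$, and put
\[ \delta=\norm{I-\bE(I)}\le1+K. \]
The identity $a\bE(I)=a$ passes from $\fA$ to its $\sigma(\cM,\cM_*)$-closure, so $\delta=0$ if that closure contains $I$. Both parts of Theorem~\ref{t:main} will thus follow if we obtain the bound $(K+\delta)^2$.

\begin{prop}\label{p:norm}
If $b=\lambda I+a$ with $\lambda\in\mathbb C$ and $a\in\fA$, then $\norm b\le K\rho(b)+\delta\abs\lambda$.
\end{prop}

\begin{proof}
By \eqref{eq:central}, $\bE(bx)=\bE(xb)$ for all $x\in\Bdd(\cH)$. Applying Proposition~\ref{p:key} to the functionals $\ip{\bE(\cdot)\xi}{\eta}$, for unit vectors $\xi,\eta\in\cH$, gives $\norm{\bE(b)}\le K\rho(b)$. Since $\bE(a)=a\bE(I)=a$, we also have $b-\bE(b)=\lambda(I-\bE(I))$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:main}]
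Taking $\lambda=0$ in Proposition~\ref{p:norm} gives $\norm a\le K\norm{\widehat a}_\infty$. So $\widehat\fA$ is uniformly closed, and by Lemma~\ref{l:conj} it is closed under conjugation. Hence
\[ \fA=\fA_\Real+i\fA_\Real,\qquad\text{where }\fA_\Real=\{h\in\fA:\widehat h\text{ is real-valued}\}. \]

The set $G=\{e^{ih}:h\in\fA_\Real\}$ is an abelian group contained in $I+\fA$. Each $h\in\fA_\Real$ has real spectrum, so each $u\in G$ has $\rho(u)=1$. Proposition~\ref{p:norm}, now with $\lambda=1$, gives $\norm u\le C$, where $C=K+\delta$. The same bound holds for $u^{-1}$, and so
\[ C^{-2}I\le u^*u\le C^2I\qquad(u\in G). \]

The $\sigma(\cM,\cM_*)$-closed convex hull of $\{u^*u:u\in G\}$ is compact, and is preserved by the commuting continuous linear maps $x\mapsto u^*xu$ $(u\in G)$. By the Markov--Kakutani theorem these maps have a common fixed point $T$ in that hull. Then $T\in\cM$ and $C^{-2}I\le T\le C^2I$. So $R=T^{1/2}$ is a positive invertible element of $\cM$ with $\norm R\norm{R^{-1}}\le C^2$.

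Let $h\in\fA_\Real$. Differentiating $e^{-ith^*}Te^{ith}=T$ at $t=0$ gives $Th=h^*T$. Therefore $RhR^{-1}=R^{-1}(Th)R^{-1}$ is self-adjoint. Since these elements span $R\fA R^{-1}$, that algebra is self-adjoint.
\end{proof}

\section{An example for contrast}

Proposition~\ref{p:key} fails for Banach $*$-algebras, even if a constant factor is allowed. Every functional on the convolution algebra $\ell^1(\mathbb Z)$ is tracial, so such an inequality would make the norm equivalent to the spectral radius. The absolutely convergent Fourier series would then form a closed subalgebra of $C(\mathbb T)$, whereas they form a proper dense one. Yet $\ell^1(\mathbb Z)$ is amenable with constant $1$. What it lacks is a surrounding $\Cst$-algebra in which to form the contractions $v_j$.

\section{Some closing remarks}

\paragraph{The inequality of Marcoux and Popov}
For $b\in\Bdd(\cH)$, the matrix $[v_iv_j^*]_{0\le i,j<k}$ is the orthogonal projection onto $\{(\xi,b\xi,\dots,b^{k-1}\xi):\xi\in\cH\}$. When $k=2$ this is the graph of $b$, and its use in \cite{MP} is what suggested \eqref{eq:key}. In that case both $v_1v_0^*=b(I+b^*b)^{-1}$ and $v_2v_1^*=b^2(I+b^*b)^{-1}b^*$ have norm at most $1/2$. So \eqref{eq:key} alone, applied to the coefficients of $\bE$, gives their inequality in the form $\norm a^2\le K^2\norm{a^2}$. Iterating as they do gives $\norm a\le K^2\rho(a)$. The higher powers and tensor products serve only to replace $K^2$ by $K$ here.

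\paragraph{The total reduction property}
Our argument depends on the linear map $\bE$, whereas the total reduction property supplies invariant complements one at a time. We therefore do not reprove the results of \cite{MP} under that hypothesis.

\paragraph{Noncommutative algebras}
The proof of Proposition~\ref{p:norm} uses commutativity only through the fact that $a$ commutes with $\fA$. Thus $\norm a\le K\rho(a)$ for every central element $a$ of any closed subalgebra of $\Bdd(\cH)$ that is operator amenable with constant $\le K$. This is the $L^1$ estimate of \cite[\S4]{Choi}, with the same constant, but in the operator norm.

\begin{thebibliography}{99}

\bibitem{Choi} Y.~Choi, \emph{On commutative, operator amenable subalgebras of finite von Neumann algebras}, J. Reine Angew. Math. \textbf{678} (2013), 201--222; arXiv:1012.4259.

\bibitem{CFO} Y.~Choi, I.~Farah and N.~Ozawa, \emph{A nonseparable amenable operator algebra which is not isomorphic to a $\Cst$-algebra}, Forum Math. Sigma \textbf{2} (2014), e2; arXiv:1309.2145.

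\bibitem{Day} M.~M. Day, \emph{Means for the bounded functions and ergodicity of the bounded representations of semi-groups}, Trans. Amer. Math. Soc. \textbf{69} (1950), 276--291.

\bibitem{Dix} J.~Dixmier, \emph{Les moyennes invariantes dans les semi-groupes et leurs applications}, Acta Sci. Math. (Szeged) \textbf{12} (1950), 213--227.

\bibitem{ER} E.~G. Effros and Z.-J. Ruan, \emph{Operator spaces}, Oxford University Press, 2000.

\bibitem{Gif} J.~A. Gifford, \emph{Operator algebras with a reduction property}, J. Aust. Math. Soc. \textbf{80} (2006), 297--315; see also the 1997 thesis of the same title, arXiv:1311.3822.

\bibitem{MP} L.~W. Marcoux and A.~I. Popov, \emph{Abelian, amenable operator algebras are similar to $\Cst$-algebras}, Duke Math. J. \textbf{165} (2016), 2391--2406; arXiv:1311.2982.

\bibitem{Rota} G.-C. Rota, \emph{On models for linear operators}, Comm. Pure Appl. Math. \textbf{13} (1960), 469--472.

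\bibitem{Ruan} Z.-J. Ruan, \emph{The operator amenability of $A(G)$}, Amer. J. Math. \textbf{117} (1995), 1449--1474.

\bibitem{Run} V.~Runde, \emph{The operator amenability of uniform algebras}, Canad. Math. Bull. \textbf{46} (2003), 632--634; arXiv:math/0206042.

\bibitem{She} M.~V. Sheinberg, \emph{A characterization of the algebra $C(\Omega)$ in terms of cohomology groups}, Uspekhi Mat. Nauk \textbf{32} (1977), 203--204.

\bibitem{Wil} G.~A. Willis, \emph{When the algebra generated by an operator is amenable}, J. Operator Theory \textbf{34} (1995), 239--249.

\end{thebibliography}

\end{document}
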